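\documentclass[11pt]{article}
\usepackage[a4paper,left=20mm,right=20mm,top=25mm,bottom=28mm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pmlf}{\mathrm{PMLF}}
\newcommand{\rmlf}{\mathrm{RMLF}}
\newcommand{\srpt}{\mathrm{SRPT}}
\newcommand{\gi}{\mathrm{GI/GI/1}}
\newcommand{\mg}{\mathrm{M/GI/1}}

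\begin{document}
\title{One Blind Policy Is Near-Optimal for Every Job Size Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic blind policy for a single pre-emptive server whose expected total sojourn time is within an absolute constant factor of that of the best blind policy. This holds for every distribution of i.i.d.\ job sizes, every number of jobs and every sequence of release times. The policy, Probing Multilevel Feedback, is given neither the distribution nor samples from it, whereas its competitor may know the distribution and all release times. No moment or load condition is needed. In particular, one policy is near-optimal in all $\gi$ queues at once. The Randomized Multilevel Feedback algorithm, by contrast, can lose a logarithmic factor even when all sizes are equal. The proof also identifies the optimal blind performance, up to constants, as a weighted sum of workloads of queues with truncated job sizes.
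\end{abstract}

\textit{Keywords: blind policies, sojourn time, $\gi$ queue, competitive ratio, Gittins policy, multilevel feedback, prior-independent scheduling}

\section{Introduction}
Jobs arrive at a server that may interrupt and resume them at no cost, and the aim is to keep their sojourn times small. When job sizes are known, Shortest Remaining Processing Time ($\srpt$) is optimal on every sample path \cite{schrage}. A \emph{blind} policy discovers the size of a job only when the job finishes. This paper asks how much a blind policy needs to know about the \emph{distribution} of the sizes. The answer is that, up to a constant factor, it needs to know nothing.

When the distribution is known and arrivals are Poisson, the best blind policy is the Gittins policy \cite{gittins}. Scully, Harchol-Balter and Scheller-Wolf \cite{mserpt} show that a simpler rule, also computed from the distribution, is within a factor $5$ of it. They also show that First In First Out (FIFO), Foreground-Background and Processor Sharing can each be worse by an unbounded factor. For renewal arrivals the optimal policy is not known. Hong and Scully \cite{hong} bound the additive loss of the Gittins policy there, under a condition on the interarrival times. For arbitrary release times, Megow and Vredeveld \cite{megow} obtain a factor $2$ for completion times, which gives no such bound for sojourn times.

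When nothing is known, the standard policy comes from competitive analysis. The Randomized Multilevel Feedback ($\rmlf$) algorithm of Kalyanasundaram and Pruhs \cite{kp} is within a factor $O(\log n)$ of $\srpt$ on any $n$ jobs \cite{bl}, and this order is optimal \cite{mpt}. Bansal, Kamphorst and Zwart \cite{bkz} carry this result over to the $\gi$ queue. Under regularity conditions that include a bounded moment of order above two, they show that a version of $\rmlf$ is within a factor $O(\log(1/(1-\rho)))$ of $\srpt$ as the load $\rho$ tends to one. For exponential sizes no blind policy does better.

For many other distributions, however, the best blind policy is much closer to $\srpt$. Remark~2 of \cite{bkz} describes the resulting dilemma. The policy $\rmlf$ is robust, but may fall behind the best blind policy for the queue at hand. That policy, in turn, may perform badly under another distribution. The comparison of $\rmlf$ with the Gittins policy is also raised as an open problem in \cite[Section~1.4]{mserpt}.

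Two lines of work lie between these extremes. Becchetti et al.\ \cite{smoothed} show that multilevel feedback has a constant expected ratio for arbitrary release times and certain size distributions, such as the uniform one. Ramakrishna, Harlev and Scully \cite{empirical} and Gast, Gaujal and Obrecht \cite{shifted} construct index policies for the $\mg$ queue from samples supplied in advance, and prove convergence to optimality as the number of samples grows. To our knowledge, no constant factor valid for all distributions was known for a policy that starts without information.

We show that the dilemma disappears up to a constant. We define a deterministic policy, Probing Multilevel Feedback ($\pmlf$), and prove that there is an absolute constant $C$ such that the total sojourn time $\cT$ satisfies
\begin{equation}\label{eq:intro}
 \E[\cT_\pmlf]\le C\,\E[\cT_\pi]\qquad\text{for every blind policy }\pi .
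\end{equation}
The sizes are i.i.d.\ with an arbitrary distribution, and the number of jobs and their release times are arbitrary. The policy $\pi$ may be tailored to all of these. There is no additive term and no warm-up period. Thus \eqref{eq:intro} covers the whole time during which $\pmlf$ is still gathering information, including the largest jobs, about which it never has much data.

The proof combines three ingredients.
\begin{itemize}
\item The first is a lower bound on every blind policy by truncated workloads. It is a coarse form of the identity of Scully, Grosof and Harchol-Balter \cite{wine} that expresses queue length through work. Our truncation points play the role of the hills and valleys of \cite{mserpt}.
\item The second is an inequality valid for arbitrary release times: the largest job of the current busy period is, on time average, at most a constant times the workload. Its proof uses the pair counting behind the 123 theorem of Alon and Yuster \cite{ay}.
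\item The third shows that the statistical errors of $\pmlf$ are short-lived unless the workload is large enough to pay for them.
\end{itemize}
The policy belongs to the multilevel family \cite{corbato,kp}, and we follow the usual practice of analysing each level over its own busy periods \cite{kp,bl}. The idea of granting extra service to avoid pre-empting a job just before it finishes appears in \cite{robust,shifted}.

Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:alg} defines $\pmlf$. Section~\ref{sec:main} states the results. They are proved in Section~\ref{sec:proof} from two propositions, which are established in Section~\ref{sec:busy}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$. Integrals over time run over $[0,\infty)$ unless limits are given.

\subsection*{Instances}
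There are $n$ jobs with fixed release times $0\le r_1\le\dots\le r_n$. Job $i$ is \emph{earlier} than job $j$ if $i<j$. The sizes $B_1,\dots,B_n$ are independent copies of a random variable $B>0$ with tail $\Fb(x)=\P(B>x)$. We assume $\E[B]<\infty$, since otherwise every policy has infinite cost. The server has unit speed. The \emph{age} $w_j(t)$ of job $j$ is the service it has received by time $t$. If $N_\pi(t)$ jobs are present at time $t$ under policy $\pi$, then the total sojourn time is $\cT_\pi=\int N_\pi(t)\dd t$.

\subsection*{Scheduling policies}
A \emph{blind} policy may base its decisions on the distribution of $B$, on all release times, on its own random bits, and on the service given and the completions observed so far. It may idle or share the server.

If a job is present with age $a$ at time $t$, then replacing its size by any other value above $a$ leaves the history up to $t$ unchanged. Hence:
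\begin{equation}\label{eq:blind}
 \text{given the history up to $t$, its size is distributed as $B$ conditioned on $B>a$.}
\end{equation}

\subsection*{Workloads}
Consider a work-conserving queue with the same release times and with sizes $Y_1,\dots,Y_n$. Let $V(t)$ be its workload, and let $W_j$ be the work of earlier jobs that remains at time $r_j$. Then
\begin{equation}\label{eq:work}
 V(t)=\max_{s\le t}\Big(\sum_{j:\,s\le r_j\le t}Y_j-(t-s)\Big),\qquad
 \int V(t)\dd t=\sum_{j=1}^n\big(Y_jW_j+\tfrac12Y_j^2\big).
\end{equation}

\subsection*{Scales of the size distribution}
The following quantities are used only in the analysis. For integers $\ell\ge0$ put
\[
 a_\ell=\inf\{x\ge0:\Fb(x)\le2^{-\ell}\},\qquad d_\ell=a_{\ell+1}-a_\ell .
\]
Then $a_0=0<a_1$. On the possibly empty interval $[a_\ell,a_{\ell+1})$ we have $2^{-\ell-1}<\Fb\le2^{-\ell}$. For $c\in\Z$ define
\[
 \ell(c)=\min\{\ell:d_\ell>16\cdot2^c\},\qquad z_c=a_{\ell(c)},
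\]
with $\ell(c)=z_c=\infty$ if there is no such $\ell$. The next lemma says that, at scale $2^c$, the tail falls quickly before $z_c$ and is flat just after it.

\begin{lemma}\label{lem:scale}
\emph{(a)} If $z_c<\infty$, then $\Fb(z_c+16\cdot2^c)>2^{-\ell(c)-1}\ge\Fb(z_c)/2$.

\emph{(b)} If $k\ge1$ is an integer, $x\ge0$ and $x+16k\,2^c\le z_c$, then $\Fb(x+16k\,2^c)\le2^{1-k}\Fb(x)$.
\end{lemma}
\begin{proof}
Part (a) holds because $z_c+16\cdot2^c<a_{\ell(c)+1}$. For (b) we may assume $\Fb(x)>0$, so that $x\in[a_m,a_{m+1})$ for some $m<\ell(c)$. Every $d_\ell$ with $\ell<\ell(c)$ is at most $16\cdot2^c$. Hence $m+k\le\ell(c)$ and $a_{m+k}\le x+16k\,2^c$. The tail at the latter point is therefore at most $2^{-m-k}<2^{1-k}\Fb(x)$.
\end{proof}

The function $\ell(c)$ is non-decreasing, vanishes for very negative $c$, and tends to infinity. Let
\[
 \cS=\{b\in\Z:\ell(b)<\ell(b+1)\},\qquad \omega_c=\sum_{b\in\cS,\,b\le c}4^{b-c}.
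\]
The intervals $[z_b,z_{b+1})$, $b\in\cS$, partition $[0,\infty)$. Let $V_c(t)$ be the workload of the queue with the truncated sizes
\[
 Y_j^c=\min\{B_j,\ z_c+16\cdot2^c\},
\]
and put
\begin{equation}\label{eq:Phi}
 v_c=2^{-c}\,\E\int V_c(t)\dd t,\qquad \Phi=n\E[B]+\sum_{c\in\Z}\omega_cv_c .
\end{equation}

\section{Probing Multilevel Feedback}\label{sec:alg}
A multilevel policy demotes a job when its age reaches a target. This helps if the job still needs much service, and hurts if it is about to finish. $\pmlf$ finds out by experiment which is the case. Every second job that reaches a target is served a little further. If these jobs tend to finish, the target is dropped.

\subsection{The algorithm}
There is a queue $Q_c$ for each $c\in\Z$. For every integer $g\ge2$ it has a \emph{cell} $(c,g)$, which is the interval of ages $(g2^c,(g+1)2^c]$. A job \emph{attempts} the cell if it is served in $Q_c$ from the left end of the cell until it finishes or reaches the right end. It \emph{survives} if it is then unfinished.

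A cell is \emph{open} if its number of survivals so far is strictly less than a quarter of its number of attempts. Otherwise it is \emph{closed}. In particular, all cells are closed initially. Figure~\ref{fig:alg} gives the rules.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.88\textwidth}\small
\textbf{Algorithm $\pmlf$.} Always serve the earliest job in the non-empty queue of lowest index. A job leaves as soon as it finishes. In $Q_c$ a job is treated as follows.
\begin{enumerate}
\item \emph{Run-up.} Serve it up to the first multiple of $2^c$ strictly above the age at which it entered $Q_c$.
\item Let its age be $g2^c$. If cell $(c,g)$ is open, the job attempts it. If it survives, repeat this step.
\item If the cell is closed, the job is \emph{stopped} at this cell. The successive stops at each cell alternate between two kinds, beginning with the first:
\begin{itemize}
\item \emph{Hold.} The job moves to $Q_{c+1}$ at once.
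\item \emph{Probe.} The job attempts the cell, and moves to $Q_{c+1}$ if it survives.
\end{itemize}
\end{enumerate}
\end{minipage}}
\caption{The $\pmlf$ algorithm.}\label{fig:alg}
\end{figure}

There is no lowest queue, so we must say how jobs begin. Suppose that $3\cdot2^c<\min_jB_j$ and that every job enters $Q_c$ with age $2^c$ or $3\cdot2^{c-1}$. Then all jobs are stopped at cell $(c,2)$, which never opens. Job $j$ leaves with age $2\cdot2^c$ if $j$ is odd and $3\cdot2^c$ if $j$ is even. The jobs thus enter $Q_{c+1}$ with ages of the same form. We take this self-reproducing pattern as the behaviour in all sufficiently low queues. It requires no knowledge of sizes: a job follows it until a completion, its own or that of an earlier job, makes the rules prescribe something else.

\subsection{Basic properties}
Let $X_j^c$ be the total service that job $j$ receives in the queues $Q_{c'}$, $c'\le c$. We call these the queues \emph{up to} $c$. Jobs pass through each queue in order of their index. Therefore $X_j^c$, and the whole route of job $j$, are determined by $B_1,\dots,B_j$, and nothing in the queues up to $c$ depends on the higher queues.

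The schedule serves the pieces $(X_j^{c-1},X_j^c]$ with pre-emptive priority, in the lexicographic order of $(c,j)$. It is work-conserving, and except at release instants every job present is in some $Q_c$. A job enters $Q_c$ at an age that is a multiple of $2^{c-1}$ and is at least $2^c$. Its run-up therefore spans an interval of length $2^{c-1}$ or $2^c$.

The work destined for the queues up to $c$ evolves as the workload of a queue with sizes $X_j^c$. If this workload is positive at time $t$, let $s$ be the start of its current busy period, and let the \emph{window} $\cW_c(t)$ be the set of jobs released in $[s,t]$. Otherwise let $\cW_c(t)$ be empty. The window contains every job that is in a queue up to $c$ at time $t$. Throughout $[s,t]$ the server works on jobs of the window in those queues. Hence
\begin{equation}\label{eq:window}
 w_j(t)\le X_j^c\ \ (j\in\cW_c(t)),\qquad
 \sum_{j\in\cW_c(t)}w_j(t)=t-s,\qquad
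 \sum_{j:\,s\le r_j\le t'}X_j^c\ge t'-s\ \ (s\le t'\le t).
\end{equation}

\section{Main result}\label{sec:main}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $n$, every sequence of release times, every size distribution and every blind policy $\pi$,
\[
 \E[\cT_\pmlf]\le C\,\E[\cT_\pi].
\]
\end{theorem}

This is immediate from the following description of what blind policies can achieve.

\begin{theorem}\label{thm:Phi}
Every blind policy $\pi$ satisfies $\E[\cT_\pi]\ge\Phi/269$, and $\E[\cT_\pmlf]\lesssim\Phi$.
\end{theorem}

By conditioning, Theorem~\ref{thm:main} extends to any random release times that are independent of the sizes.

For a $\gi$ queue with arrival rate $\lambda$, define the average sojourn time through Little's law:
\[
 \overline T_\pi=\limsup_{t\to\infty}\frac1{\lambda t}\,\E\int_0^tN_\pi(u)\dd u .
\]
As in \cite{bkz}, a policy is \emph{non-learning} if it starts afresh in each busy period. For a work-conserving policy of this kind, $\overline T_\pi$ is the usual regenerative mean.

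\begin{corollary}\label{cor:gi}
In every $\gi$ queue with load $\rho<1$, we have $\overline T_\pmlf\le C\,\overline T_\pi$ for every blind, work-conserving, non-learning policy $\pi$.
\end{corollary}

In particular, $\pmlf$ is within a factor $C$ of the Gittins policy in every $\mg$ queue. Taking for $\pi$ the policy of \cite{bkz} shows that their logarithmic heavy traffic bound is also attained, under their assumptions, by a deterministic policy.

\begin{remark}
Theorem~\ref{thm:main} fails for $\rmlf$, even for constant sizes. In the version described in \cite{bkz}, job $j$ is first served up to age $\max\{1,2-\beta_j\}$, where the $\beta_j$ are independent exponential variables of rate $12\ln j$. It then joins a FIFO queue of lower priority, in which it may reach twice that age.

Let all sizes equal $2$, let $r_1=0$, and let $r_j=2j-3$ for $j\ge2$. Under FIFO every sojourn time is at most $3$. Under $\rmlf$, just before time $2k-1$, where $k\le n$, the workload is $1$ and all of it is in the second queue. Job $i$ has at most $\beta_i$ left there. So job $j<k$ is still present if $\beta_{j+1}+\dots+\beta_k<1$. For $k=j+\lfloor6\ln j\rfloor$ this has probability at least $1/2$, by Markov's inequality. Job $j$ then has expected sojourn time at least $6\ln j$, and the ratio to FIFO is $\Omega(\log n)$.
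\end{remark}

\begin{remark}
Neither the benchmark nor the assumption of a common distribution can simply be dropped. Against $\srpt$, every blind policy loses a factor of order $\log(1/(1-\rho))$ in the M/M/1 queue \cite{bansal,bkz}. If each job may have its own unknown distribution, then point masses are allowed, the benchmark becomes $\srpt$, and the $\Omega(\log n)$ bound of \cite{mpt} applies.
\end{remark}

\begin{remark}
$\pmlf$ keeps its counters from one busy period to the next, so it is not itself non-learning. Theorem~\ref{thm:main} does not rely on long-run learning, since it holds for every $n$ with the same constant. The constant that our proof yields is very large, and we have not tried to optimise it.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Proof strategy}
A job of any age holds, in expectation, only a bounded amount of the weighted work in \eqref{eq:Phi}. This gives the lower bound.

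For the upper bound we need a converse: the jobs that $\pmlf$ leaves waiting should hold a comparable amount of that work. A job that is held at a cell which it would probably survive does so. Probes can be charged to holds. This leaves the job at the head of each queue, and the errors of the algorithm.

There are two kinds of error. A job may be stopped where it was likely to finish, or it may be allowed to run far past $z_c$. Head jobs, and a bounded number of errors per cell, are charged to the largest job in the window. The remaining errors are rare, and their total cost is absorbed by $\Phi$.

\subsection{The lower bound}
Fix a blind policy $\pi$ and a time $t$. The jobs released in $[s,t]$ have received at most $t-s$ service. By \eqref{eq:work},
\begin{equation}\label{eq:lb}
 V_c(t)\le\sum_{j\text{ present at }t}\big(Y_j^c-w_j(t)\big)^+ .
\end{equation}
Consider a present job with age $a\in[a_m,a_{m+1})$. Since $\Fb(a)>2^{-m-1}$,
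\begin{equation}\label{eq:lb2}
 \E\big[(Y_1^c-a)^+\mid B_1>a\big]\le\sum_{\ell:\ m\le\ell\le\ell(c)}2^{m+1-\ell}\min\{d_\ell,16\cdot2^c\}.
\end{equation}
We claim that for each finite $\ell$,
\begin{equation}\label{eq:lb3}
 \sum_{c:\ \ell(c)\ge\ell}\omega_c\min\{2^{-c}d_\ell,16\}\le67 .
\end{equation}
Since $\omega_c\le4/3$, the terms with $2^{-c}d_\ell\le16$ contribute at most $32\cdot4/3<43$. Every other term has $\ell(c)=\ell$. The integers $c$ with $\ell(c)=\ell$ form an interval, and only its largest element is in $\cS$. Their weights therefore sum to at most $1+\frac43\cdot\frac13<\frac32$. These terms contribute at most $24$, which proves \eqref{eq:lb3}.

Multiply \eqref{eq:lb} by $\omega_c2^{-c}$, take expectations using \eqref{eq:blind} and \eqref{eq:lb2}, and sum over $c$. As $\sum_{\ell\ge m}2^{m+1-\ell}=4$, we obtain
\[
 \sum_c\omega_c2^{-c}\,\E[V_c(t)]\le268\,\E[N_\pi(t)].
\]
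Integrating over $t$ and adding $n\E[B]\le\E[\cT_\pi]$ proves the first half of Theorem~\ref{thm:Phi}.

\subsection{Two estimates for windows}
From now on the policy is $\pmlf$. The \emph{survival probability} of cell $(c,g)$ is $\Fb((g+1)2^c)/\Fb(g2^c)$. We ignore cells with $\Fb(g2^c)=0$, which are never reached. A cell is \emph{steep} if its survival probability is at most $1/8$.

Job $j$ is a \emph{$c$-runaway} if $X_j^c>z_c+8\cdot2^c$. Label the $c$-runaways $1,2,\dots$ in order of their index. Let $K_c(t)$ be the largest label that occurs in $\cW_c(t)$, and let
\[
 R_c(t)=\sum_{j\in\cW_c(t)}\big(\max\{X_j^c,Y_j^c\}-w_j(t)\big),\qquad
 A_c(t)=\max_{j\in\cW_c(t)}X_j^c .
\]
Empty maxima are zero. All terms of $R_c(t)$ are non-negative, and $\cW_c(t)$ contains at most $K_c(t)$ of the $c$-runaways. Finally, put
\[
 \kappa_c=2^c+\min\{n,2^{\ell(c)}\}\,\E[B].
\]

\begin{proposition}\label{prop:window}
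For every $c\in\Z$,
\[
 \E\int\big(2^{-c}R_c(t)+2^{-c}A_c(t)+K_c(t)\big)\dd t\lesssim v_c+\kappa_c .
\]
\end{proposition}

The second estimate concerns jobs that were demoted wrongly. Let $\cJ_c$ be the set of jobs that enter $Q_c$ after being stopped at a steep cell of $Q_{c-1}$. For $b\in\cS$ and $c\ge b+11$, let $\cJ_{b,c}$ be the set of jobs that enter $Q_c$ with an age below $z_{b+1}$.

\begin{proposition}\label{prop:wrong}
For all such $b$ and $c$,
\[
 \E\int|\cJ_c\cap\cW_c(t)|\dd t\lesssim v_c+\kappa_c,\qquad
 \E\int|\cJ_{b,c}\cap\cW_c(t)|\dd t\lesssim4^{b-c}(v_c+\kappa_c).
\]
The first bound holds for every $c\in\Z$.
\end{proposition}

The proofs are given in Section~\ref{sec:busy}.

\subsection{The upper bound}
\paragraph{Jobs that hold work.}
Let $P_c(t)$ be the number of jobs in the queues up to $c$ at time $t$ whose age $a$ satisfies
\begin{equation}\label{eq:good}
 a\le z_c+8\cdot2^c\qquad\text{and}\qquad\Fb(a+2^{c-1})>\Fb(a)/8 .
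\end{equation}
By \eqref{eq:blind}, each of them has $Y_j^c-a\ge2^{c-1}$ with conditional probability at least $1/8$. Thus $\E[R_c(t)]\ge2^{c-4}\E[P_c(t)]$, and Proposition~\ref{prop:window} gives
\begin{equation}\label{eq:P}
 \E\int P_c(t)\dd t\lesssim v_c+\kappa_c .
\end{equation}

\paragraph{The length of one queue.}
Let $n_c(t)$ be the number of jobs in $Q_c$. Call all but the earliest of them \emph{waiting}. Waiting jobs have received no service in $Q_c$. If $Q_c$ is not empty, then $A_c(t)\ge2^c$, so the earliest job is accounted for by $2^{-c}A_c(t)$. The waiting jobs that were stopped at steep cells of $Q_{c-1}$ belong to $\cJ_c\cap\cW_c(t)$.

Consider the waiting jobs that were stopped at other cells of $Q_{c-1}$. A held job has age equal to the left end of its cell. So it either satisfies \eqref{eq:good} or is a $c$-runaway, and there are at most $P_c(t)+K_c(t)$ such jobs.

Now let $j<j'$ be waiting jobs that probed the same cell. Some job with index between $j$ and $j'$ was held at that cell. It has left $Q_{c-1}$, because $j'$ has. It has not been served in $Q_c$, because $j$ is still there. So it is waiting too. For each cell, the waiting probes therefore exceed the waiting holds by at most one. At most $A_c(t)/2^{c-1}$ cells are involved. Altogether,
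\[
 n_c(t)\le|\cJ_c\cap\cW_c(t)|+2P_c(t)+2K_c(t)+3\cdot2^{-c}A_c(t).
\]
By \eqref{eq:P} and the two propositions,
\begin{equation}\label{eq:queue}
 \E\int n_c(t)\dd t\lesssim v_c+\kappa_c .
\end{equation}

\paragraph{Classification by age.}
Let $b_1>b_2>\cdots$ be the finitely many elements $b$ of $\cS$ with $2^{\ell(b)}\le n$. The corresponding intervals $[z_b,z_{b+1})$ cover $[0,z^*)$, where $z^*=z_{b_1+1}$ satisfies $\Fb(z^*)\le1/n$.

A job that is present with age at least $z^*$ has size above $z^*$. No sojourn time exceeds $\sum_iB_i$, so all such jobs together contribute at most
\[
 \E\Big[\sum_j\ind(B_j>z^*)\sum_iB_i\Big]\le2n\E[B].
\]

Any other job present has its age $a$ in $[z_b,z_{b+1})$ for some $b=b_m$. Suppose that it is in $Q_c$.
\begin{itemize}
\item Let $c\le b$. If $a>z_b+8\cdot2^b$, the job is a $b$-runaway in $\cW_b(t)$. Otherwise it is counted by $P_b(t)$, by Lemma~\ref{lem:scale}(a).
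\item If $b<c\le b+10$, it is counted by $n_c(t)$.
\item If $c\ge b+11$, it belongs to $\cJ_{b,c}\cap\cW_c(t)$.
\end{itemize}
Combining \eqref{eq:P}, \eqref{eq:queue} and the two propositions, we find
\begin{equation}\label{eq:sum}
 \E[\cT_\pmlf]\lesssim n\E[B]+\sum_m\sum_{h\ge0}4^{-h}\big(v_{b_m+h}+\kappa_{b_m+h}\big).
\end{equation}

\paragraph{Summation.}
The terms in $v$ sum to at most $\sum_c\omega_cv_c$. For the terms in $\kappa$, note that $\E[B]\ge2^{-\ell-1}a_{\ell+1}$ for every $\ell$. Hence $16\cdot2^{b_1}<a_{\ell(b_1)+1}\le2n\E[B]$, and
\[
 \sum_m2^{b_m+h}\le2^hn\E[B].
\]
The values $\ell(b_m)$ are distinct, so $2^{\ell(b_m)}\le2^{1-m}n$. Also $b_m+h\le b_{m-h}$ for $m>h$. Therefore
\[
 \sum_m\min\{n,2^{\ell(b_m+h)}\}\le(h+2)n .
\]
The terms in $\kappa$ thus sum to at most $n\E[B]\sum_h4^{-h}(2^h+h+2)\lesssim n\E[B]$. By \eqref{eq:sum}, $\E[\cT_\pmlf]\lesssim\Phi$. This proves Theorems~\ref{thm:Phi} and~\ref{thm:main}. \qed

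\subsection{Renewal arrivals}
We now prove Corollary~\ref{cor:gi}. Let $\sigma_\pi$ be the expected total sojourn time of the jobs of one busy period under $\pi$. Let $\tau<\infty$ be the expected time between the starts of consecutive busy periods. By the renewal reward theorem, $\lambda\overline T_\pi=\sigma_\pi/\tau$. We may assume that this is finite.

Condition on the arrival times, and consider the finite instance formed by the jobs released by time $t$. Up to time $t$, $\pmlf$ behaves on this instance as it does in the full queue. A blind policy for the instance is obtained by imitating $\pi$: draw fictitious sizes for the later jobs, and idle whenever $\pi$ serves them. Theorem~\ref{thm:main} then bounds $\E\int_0^tN_\pmlf(u)\dd u$ by $C$ times the expected total sojourn time under $\pi$ of the jobs released by $t$.

These jobs belong to busy periods that start by time $t$. By Wald's identity and the elementary renewal theorem, the expected total sojourn time in those busy periods is $(1+o(1))\,t\sigma_\pi/\tau$. Dividing by $\lambda t$ completes the proof. \qed

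\section{Estimates for busy periods}\label{sec:busy}
We prove three lemmas and then deduce Propositions~\ref{prop:window} and~\ref{prop:wrong}.

\subsection{The largest recent job}
The first lemma does not involve a scheduling policy. Consider a work-conserving queue with arbitrary fixed release times, i.i.d.\ sizes $Y_j$ distributed as $Y$, and workload $V(t)$. Let $I(t)$ be its idle time up to $t$, and define
\[
 M(t)=\max\{Y_j:\ r_j\le t,\ I(t)-I(r_j)\le Y_j\}.
\]
In particular, $M(t)$ is at least the size of every job released so far in the current busy period.

\begin{lemma}\label{lem:max}
$\E\int M(t)\dd t\le105\,\E\int V(t)\dd t$.
\end{lemma}
\begin{proof}
Write $I_j=I(r_j)$ and $M_k=\max\{Y_j:j<k,\ I_k-I_j\le Y_j\}$. Note that $M_k$ and $W_k$ are independent of $Y_k$.

The idle times contribute at most $\sum_jY_j^2$ to $\int M$. For the busy times, serve the jobs in FIFO order. While job $k$ is in service we have $I(t)=I_k$, and all later jobs that have been released are waiting. So $M(t)\le M_k+Y_k+V(t)$. By \eqref{eq:work},
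\begin{equation}\label{eq:max1}
 \int M(t)\dd t\le5\int V(t)\dd t+\sum_kY_kM_k .
\end{equation}

Fix $x>0$. Call a job \emph{big} if its size exceeds $x$, and \emph{small} if its size is at most $x/4$. Let $p$ and $q$ be the respective probabilities. We show that, if $q>0$,
\begin{equation}\label{eq:max2}
 \sum_k\P(x<M_k\le2x)\le25\sum_k\P(W_k>x/2)+12np/q .
\end{equation}
For $j<k$, let $J_{jk}$ be the idle time that would occur in $[r_j,r_k]$ if job $j$ had size zero. Extra work first fills idle time, so
\begin{equation}\label{eq:J}
 I_k-I_j=(J_{jk}-Y_j)^+,\qquad W_k\ge Y_j-J_{jk}.
\end{equation}
Let $E_{jk}(u)$ be the event that $J_{jk}\le u$ and no job with index strictly between $j$ and $k$ is big. For fixed $u$, this event is independent of $(Y_j,Y_k)$. Put $\Gamma(u)=\sum_{j<k}\P(E_{jk}(u))$.

We first compare $\Gamma(3z)$ with $\Gamma(z/2)$ for $z>x$. By independence, $q^2\Gamma(u)$ is the expected number of pairs $j<k$ of small jobs for which $E_{jk}(u)$ holds. Split the sequence of jobs into maximal runs without big jobs. Within a run, place each small job $j$ at the point $I_j$. Divide the line into half-open bins of length $z/4$, and let $m_i$ be the number of points in bin $i$.

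A pair with $J_{jk}\le3z$ has $I_k-I_j\le3z$, so its bins are at most $12$ apart. By the Cauchy--Schwarz inequality, the number of such pairs in the run is at most
\[
 \sum_i\binom{m_i}2+12\sum_im_i^2=25\sum_i\binom{m_i}2+12\sum_im_i .
\]
A pair in the same bin has $J_{jk}\le z/4+x/4\le z/2$, by \eqref{eq:J}. Summing over the runs and taking expectations gives $q^2\Gamma(3z)\le25q^2\Gamma(z/2)+12nq$.

If $x<M_k\le2x$, then the last big job $j$ before $k$ has $I_k-I_j\le2x$. Hence $J_{jk}\le Y_j+2x\le3Y_j$. If the last big job $j$ before $k$ has $J_{jk}\le Y_j/2$, then $W_k>x/2$ by \eqref{eq:J}. Since there is at most one last big job,
\[
 \sum_k\P(x<M_k\le2x)\le\int_{(x,\infty)}\Gamma(3z)\,\P(Y\in\mathrm dz),\qquad
 \int_{(x,\infty)}\Gamma(z/2)\,\P(Y\in\mathrm dz)\le\sum_k\P(W_k>x/2).
\]
Together with the comparison above, this proves \eqref{eq:max2}.

Now split according to whether job $k$ is small, and use $\E[Y;Y\le x/4]\le\min\{\E[Y],qx/4\}$. Whether or not $q>0$, we obtain
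\[
 \sum_k\E\big[Y_k\ind(x<M_k\le2x)\big]\le25\,\E[Y]\sum_k\P(W_k>x/2)+3nx\,\P(Y>x)+n\,\E[Y;Y>x/4].
\]
Integrate over $x$, noting that $M_k=2\int_0^\infty\ind(x<M_k\le2x)\dd x$. This gives
\[
 \sum_k\E[Y_kM_k]\le100\sum_k\E[Y_kW_k]+11n\E[Y^2]\le100\,\E\int V(t)\dd t .
\]
The lemma follows from \eqref{eq:max1}.
\end{proof}

\subsection{The number of errors}
Let $K_c^*$ be the total number of $c$-runaways.

\begin{lemma}\label{lem:errors}
There are absolute constants $\alpha>0$ and $\gamma\ge1$ such that the following hold for every $c$.
\begin{enumerate}
\item[(a)] If $G\ge1$ and $i\ge\gamma G$, then the probability of at least $i$ stops in total at the steep cells $(c,g)$ with $g\le G$ is at most $e^{-\alpha i}$.
\item[(b)] $\E[e^{\alpha K_c^*}]\lesssim1$.
\item[(c)] If job $j$ is the $c$-runaway with label $i$, then $X_j^c-Y_j^c\le i\,2^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a queue. First reveal what happens to all jobs in the lower queues. Then pass the jobs through this queue one by one. When a job begins an attempt, all that has been revealed about its size is that it exceeds the left end of the cell. It therefore survives with the survival probability of the cell, whatever happened before.

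We may thus read the successive outcomes at each cell from an infinite i.i.d.\ Bernoulli sequence $\xi_1,\xi_2,\dots$, where $1$ means survival. The sequences for different cells of the queue are independent. After $m$ attempts the cell is closed if and only if $\xi_1+\dots+\xi_m\ge m/4$. We take $\alpha=1/256$.

(a) For a steep cell, let $Z$ be the number of $m\ge0$ with $\xi_1+\dots+\xi_m\ge m/4$. By Hoeffding's inequality, $\P(Z>k)\le\sum_{m\ge k}e^{-m/32}$. Hence $\E[e^{2\alpha(2Z+1)}]\le C_0$ for an absolute constant $C_0$. The cell has at most $Z$ probes, and so at most $2Z+1$ stops. By independence, the probability in (a) is at most $C_0^Ge^{-2\alpha i}$. This is at most $e^{-\alpha i}$ for $i\ge\gamma G$, if $\gamma$ is large enough.

(b) We may assume $z_c<\infty$. Consider a cell with survival probability $1-\varepsilon\ge1/2$. A sequence of $m$ outcomes with $k>m/2$ zeros has probability
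\[
 \big(\varepsilon(1-\varepsilon)\big)^{m-k}\varepsilon^{2k-m}\le2\varepsilon\,2^{-m}.
\]
By Hoeffding's inequality for fair coins, the cell is open after $m\ge1$ attempts with probability at most $2\varepsilon e^{-m/8}$. Let $Z'$ be the number of such $m$ for which it is open. Then $\E[e^{\alpha Z'}]\le1+C_1\varepsilon$ for an absolute constant $C_1$. At most $Z'$ attempts begin while the cell is open.

For $c'\le c$, consider the cells of $Q_{c'}$ contained in $[z_c,z_c+16\cdot2^c]$. By Lemma~\ref{lem:scale}(a), the product of their survival probabilities exceeds $1/2$. So each has $\varepsilon<1/2$, and their values of $\varepsilon$ sum to at most $\ln2$. Let $H_{c'}$ be the total number of attempts at these cells that begin while the cell is open. By independence, $\E[e^{\alpha H_{c'}}]\le2^{C_1}$.

A job has at most one run-up and one probe in each queue. In the queues up to $c$ these have total length at most $4\cdot2^c$. All its other service there is in open cells, and at most one of these contains $z_c$ in its interior. A $c$-runaway crosses the whole interval $(z_c,z_c+8\cdot2^c]$. It therefore attempts open cells of total length at least $3\cdot2^c$ that lie in $[z_c,z_c+9\cdot2^c]$. Consequently,
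\[
 K_c^*\le\sum_{c'\le c}2^{c'-c-1}H_{c'} .
\]
The coefficients sum to one, so (b) follows from Jensen's inequality.

(c) Put $y=z_c+8\cdot2^c$, and consider the service of job $j$ beyond age $y$ in the queues up to $c$. Run-ups, probes and one cell straddling $y$ account for at most $5\cdot2^c$. The rest is in open cells that start at or after $y$.

An earlier job finished while attempting each of these cells, for otherwise the cell would be closed. That job is a $c$-runaway, and different cells give different jobs. So there are at most $i-1$ such cells, and $X_j^c\le y+(i+4)2^c$. Since also $X_j^c\le B_j$, the claim follows.
\end{proof}

\subsection{The duration of an error}
Let $\sigma$ be a stopping time for the sequence $B_1,\dots,B_n$, with values in $\{1,\dots,n\}\cup\{\infty\}$. For $y\ge1$, let $L_c(\sigma,y)$ be the Lebesgue measure of
\begin{equation}\label{eq:L}
 \{t:\ \sigma\in\cW_c(t),\ R_c(t)<y\,2^c\}.
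\end{equation}

\begin{lemma}\label{lem:duration}
$\E[L_c(\sigma,y)]\lesssim y\,\kappa_c\sqrt{\P(\sigma\le n)}$.
\end{lemma}
\begin{proof}
Write $p=\P(\sigma\le n)$. Call job $j$ \emph{long} if $B_j>z_c+16\cdot2^c$. A long job that is not a $c$-runaway contributes at least $8\cdot2^c$ to $R_c(t)$ whenever it is in the window. Let $\nu$ be the index of the $\lceil y\rceil$-th such job after $\sigma$. Put $\nu=n$ if there are fewer.

Let $t_0<t$ belong to the set \eqref{eq:L}. The server works in the queues up to $c$ throughout $[t_0,t]$. The work for these queues that remains at $t_0$ is at most $R_c(t_0)<y2^c$. Every job released in $(t_0,t]$ has index above $\sigma$. Its index is also at most $\nu$, since otherwise $R_c(t)\ge8y2^c$. Hence
\begin{equation}\label{eq:Lbound}
 L_c(\sigma,y)\le y\,2^c\,\ind(\sigma\le n)+\sum_{j=1}^n\ind(\sigma<j\le\nu)B_j .
\end{equation}

The event $\{\sigma<j\le\nu\}$ is determined by $B_1,\dots,B_{j-1}$. So the last sum has expectation $D\,\E[B]$, where $D=\sum_j\P(\sigma<j\le\nu)\le np$.

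Suppose that $z_c<\infty$. By the same independence and Lemma~\ref{lem:scale}(a), the expected number of long jobs with index in $(\sigma,\nu]$ is at least $2^{-\ell(c)-1}D$. That number is at most $(\lceil y\rceil+K_c^*)\ind(\sigma\le n)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:errors}(b) give $D\lesssim2^{\ell(c)}y\sqrt p$.

In all cases, $D\lesssim\min\{n,2^{\ell(c)}\}\,y\sqrt p$. Substituting in \eqref{eq:Lbound} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}
Let $O_c(t)=\sum_{j\in\cW_c(t)}(X_j^c-Y_j^c)^+$. Only $c$-runaways contribute to this sum, so Lemma~\ref{lem:errors}(c) gives $O_c(t)\le2^cK_c(t)^2$. Suppose that the window is non-empty, and let $s$ be the start of its busy period. By \eqref{eq:window} and \eqref{eq:work},
\begin{equation}\label{eq:R}
 R_c(t)=\sum_{j\in\cW_c(t)}Y_j^c-(t-s)+O_c(t)\le V_c(t)+2^cK_c(t)^2 .
\end{equation}

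Let $M_c(t)$ be the process of Lemma~\ref{lem:max} for the queue with sizes $Y_j^c$. If that queue is idle at a time $t'\in[s,t]$, then it has finished all work released in $[s,t']$. Its idle time in $[s,t']$ is then at most
\[
 t'-s-\sum_{j:\,s\le r_j\le t'}Y_j^c\le O_c(t),
\]
by \eqref{eq:window}. So its idle time in $[s,t]$ is at most $O_c(t)$. Every $j\in\cW_c(t)$ therefore satisfies $Y_j^c\le O_c(t)$ or $Y_j^c\le M_c(t)$. Since $X_j^c\le Y_j^c+O_c(t)$, we get
\begin{equation}\label{eq:A}
 A_c(t)\le M_c(t)+2\cdot2^cK_c(t)^2 .
\end{equation}

By \eqref{eq:R}, \eqref{eq:A} and Lemma~\ref{lem:max}, it remains to bound $\E\int K_c(t)^2\dd t$. Let $\sigma_i$ be the index of the $c$-runaway with label $i$, or $\infty$ if there is none. This is a stopping time.

Suppose that $K_c(t)=i\ge1$, so that $\sigma_i\in\cW_c(t)$. If $R_c(t)\ge2i^22^c$, then \eqref{eq:R} shows that $i^2\le2^{-c}V_c(t)$. Otherwise $t$ belongs to the set measured by $L_c(\sigma_i,2i^2)$. Lemmas~\ref{lem:duration} and~\ref{lem:errors}(b) now give
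\[
 \E\int K_c(t)^2\dd t\le v_c+\sum_{i\ge1}i^2\,\E[L_c(\sigma_i,2i^2)]
 \lesssim v_c+\kappa_c\sum_{i\ge1}i^4e^{-\alpha i/2}\lesssim v_c+\kappa_c .
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:wrong}}
\paragraph{A general bound.}
Let $\cJ$ be a random set of jobs that enter $Q_c$, such that membership of $j$ is determined by $B_1,\dots,B_j$. For integers $G\ge1$ put $\cJ(G)=\{j\in\cJ:X_j^c\le G2^c\}$. Suppose that $\eta\in(0,1]$ and $p_1,p_2,\dots$ satisfy
\begin{equation}\label{eq:hyp}
 \P(|\cJ(G)|\ge i)\le p_i\qquad\text{whenever }i\ge2\gamma\eta G .
\end{equation}
We claim that
\begin{equation}\label{eq:general}
 \E\int|\cJ\cap\cW_c(t)|\dd t\lesssim\eta(v_c+\kappa_c)+\kappa_c\,\eta^{-2}\sum_{i\ge1}i^3\sqrt{p_i}.
\end{equation}

Let $\sigma_{G,i}$ be the $i$-th smallest element of $\cJ(G)$, or $\infty$ if there is none. This is a stopping time. Consider a time $t$ at which $\cJ\cap\cW_c(t)$ is non-empty, and take $G=\lceil2^{-c}A_c(t)\rceil$. Since $A_c(t)\ge2^c$, we have $G\le2\cdot2^{-c}A_c(t)$. The set $\cJ\cap\cW_c(t)$ is contained in $\cJ(G)$. If its largest element is $\sigma_{G,i}$, then it has at most $i$ elements. One of the following holds:
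\begin{itemize}
\item $i<2\gamma\eta G\le4\gamma\eta\,2^{-c}A_c(t)$;
\item $i\le\eta\,2^{-c}R_c(t)$;
\item $i\ge2\gamma\eta G$, and $t$ belongs to the set measured by $L_c(\sigma_{G,i},i/\eta)$.
\end{itemize}
By Proposition~\ref{prop:window}, the first two cases contribute $\lesssim\eta(v_c+\kappa_c)$. In the third case there are at most $i/\eta$ values of $G$ for each $i$. By Lemma~\ref{lem:duration} and \eqref{eq:hyp}, each pair $(G,i)$ contributes $\lesssim i\cdot(i/\eta)\,\kappa_c\sqrt{p_i}$. This proves \eqref{eq:general}.

\paragraph{The set $\cJ_c$.}
A job in $\cJ_c(G)$ was stopped at a steep cell $(c-1,g)$ with $g\le2G$. By Lemma~\ref{lem:errors}(a), condition \eqref{eq:hyp} holds with $\eta=1$ and $p_i=e^{-\alpha i}$. The first bound of the proposition follows.

\paragraph{The set $\cJ_{b,c}$.}
Put $u=b+7$ and $h=c-u\ge4$. Call job $j$ \emph{marked} if it enters $Q_{u+1}$ and
\[
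 X_j^u+2^{c-2}\le z_{b+1},\qquad B_j>X_j^u+2^{c-2}.
\]
Given everything that happens in the queues up to $u$, the jobs that enter $Q_{u+1}$ have independent sizes, distributed as $B$ conditioned on $B>X_j^u$. We have $2^{c-2}=16\cdot2^h\cdot2^{b+1}$. By Lemma~\ref{lem:scale}(b) at scale $b+1$, the jobs are therefore marked conditionally independently, each with probability at most $2^{1-2^h}$.

Let $j\in\cJ_{b,c}(G)$. Its run-up in $Q_{c-1}$ has length at least $2^{c-2}$, so
\[
 X_j^u+2^{c-2}\le X_j^{c-1}<\min\{B_j,z_{b+1}\}.
\]
Thus $j$ is marked. The cell $(u,g)$ at which it was stopped ends no later than $X_j^u+2^u<z_{b+1}$, and has length $2^u=16\cdot4\cdot2^{b+1}$. By Lemma~\ref{lem:scale}(b), this cell is steep. Moreover, $g2^u\le X_j^c\le G2^c$, so $g\le2^hG$.

Take $\eta=4^{-h}$, let $i\ge2\gamma\eta G$, and put $m=8^hi\ge\gamma2^hG$. If $|\cJ_{b,c}(G)|\ge i$, then one of two things happens. Either there are at least $m$ stops at the steep cells $(u,g)$ with $g\le2^hG$, or there are fewer than $m$ and at least $i$ of the stopped jobs are marked. By Lemma~\ref{lem:errors}(a) and $\binom mi\le(em/i)^i$, condition \eqref{eq:hyp} holds with
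\[
 p_i=e^{-\alpha8^hi}+\theta_h^{\,i},\qquad \theta_h=e\,8^h\,2^{1-2^h}.
\]
For $h\ge4$ we have $\theta_h\le e/8$, and $\theta_h$ decays faster than any exponential in $h$. Hence
\[
 \sum_{i\ge1}i^3\sqrt{p_i}\lesssim e^{-\alpha8^h/2}+\sqrt{\theta_h}\lesssim64^{-h}.
\]
The right-hand side of \eqref{eq:general} is therefore $\lesssim4^{-h}(v_c+\kappa_c)$. Since $4^{-h}=4^7\cdot4^{b-c}$, this is the second bound. \qed

\section{Conclusion}\label{sec:conclusion}
Not knowing the job sizes can cost a logarithmic factor. We have shown that, for i.i.d.\ sizes, not knowing their distribution or the release times costs only a further constant factor. One deterministic multilevel policy achieves this on every finite instance and in every $\gi$ queue, and the quantity $\Phi$ gives the order of the optimal blind performance.

We leave three questions open. The first is the best constant in Theorem~\ref{thm:main}. The second is whether the guarantee survives if the counters are erased whenever the system empties. The third is whether a randomized variant can keep the guarantee while also being $O(\log n)$-competitive for adversarial sizes.

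\end{document}
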